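\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Gw}{\mathcal{G}_{\omega}}
\newcommand{\sG}{\underline{\mathcal{G}_{\omega}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\add}{add}

\begin{document}

\title{\bf A short proof of Wei's theorem on relative singularity categories and Gorenstein objects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\omega$ be a semi-selforthogonal (presilting) subcategory of a triangulated category $\T$. Wei proved that if the Auslander class and the co-Auslander class of $\omega$ each generate $\T$, then the stable category of $\omega$-Gorenstein objects is triangle equivalent to $\T/\langle\add\omega\rangle$. We give a short, self-contained proof. Fullness, faithfulness and density all follow from the connecting morphisms of the resolutions that define the co-Auslander class. No Auslander--Buchweitz approximation, co-t-structure or torsion pair is needed, and the fact that the stable category is triangulated comes out of the argument. We also recover Wei's applications to rings of finite Gorenstein global dimension.

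\medskip
\noindent MSC 2020: Primary 18G80; Secondary 16E35, 16E65

\smallskip
\noindent {\it Keywords}: Gorenstein object, presilting subcategory, singularity category, syzygy
\end{abstract}

\section{Introduction}

The singularity category of a noetherian ring is its bounded derived category modulo the perfect complexes [Bu, O]. Morphisms in such a quotient are fractions, and it is useful to have a model without them. Over a Gorenstein ring, Buchweitz [Bu] found such a model in the stable category of finitely generated Gorenstein projective modules. Chen [C] extended this by replacing the projective modules with a selforthogonal subcategory of an abelian category.

Silting theory allows one to drop the abelian category. To a semi-selforthogonal subcategory $\omega$ of a triangulated category $\T$, Wei [W] attached an Auslander class $\X_\omega$, a co-Auslander class ${}_\omega\X$, the class $\Gw={}_\omega\X\cap\X_\omega$ of $\omega$-Gorenstein objects, and the relative singularity category $\T_\omega=\T/\langle\add\omega\rangle$. The purpose of this paper is to give a simpler proof of his main result [W, Theorem A and Theorem 2.7], which is contained in Theorem \ref{T} below.

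\begin{quote}
\noindent{\bf Theorem A} (Wei). Suppose that each of ${}_\omega\X$ and $\X_\omega$ generates $\T$ as a triangulated category. Then the quotient functor induces a triangle equivalence $\sG\to\T_\omega$.
\end{quote}

The earlier proofs that we know all rest on decomposition theorems. Wei builds a functor $\T_\omega\to\sG$ from two successive Auslander--Buchweitz approximations, and must then show that it is well defined and exact. Iyama and Yang [IYa1] obtain the equivalence under hypotheses equivalent to Wei's (see Corollary \ref{Ceq}), and in [IYa2] they deduce it from a general criterion on torsion pairs. Both arguments need one co-t-structure on the thick closure of $\omega$ and two on $\T$, constructed in [IYa1, Propositions 2.8 and 3.2]. Li [L] combines Wei's approximation lemmas with a theory of localization triples. Di, Liu and Wei [DLW] work directly with the quotient functor. They obtain density from Auslander--Buchweitz approximations and fullness from the co-t-structure on the thick closure of $\omega$. For faithfulness they determine the Gorenstein objects in that thick closure and use the theorem of Iyama and Yoshino [IYo] that $\sG$ is triangulated.

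Our proof uses none of these results. An object $Y\in{}_\omega\X$ comes, by definition, with syzygies $Y_n$ and connecting morphisms
\[
Y\longrightarrow Y_1[1]\longrightarrow Y_2[2]\longrightarrow\cdots,
\]
which become invertible in $\T_\omega$. A given object of $\langle\add\omega\rangle$ has no nonzero morphisms to the late terms, so moving along the sequence clears the denominator of any fraction. Morphisms from a Gorenstein object to any term lift back to $Y$, uniquely in the stable sense. These two facts give full faithfulness. Density holds because $Y_n$ is itself Gorenstein for large $n$. The only preparation is that the two Auslander classes are closed under extensions, and this takes one line of inclusions.

The ingredients have classical antecedents. The use of high syzygies in singularity categories goes back to [Bu, KV]. Our computation of morphisms adapts that of Orlov [O, Proposition 1.21], Chen--Zhang [CZ, Lemma 2.1] and, most closely, Chen [C, Lemma 2.3]. Those arguments take place in derived categories, and Chen uses truncations of complexes for this step and Auslander--Buchweitz approximations for density. Closure under extensions is the horseshoe argument of [AR, Proposition 5.1], which we shorten by commuting factors in a $*$-product, as is done in [AI, Section 2]. Reading off the triangulated structure from the quotient is also done in [IYa2]. Our contribution is to show that these elementary steps suffice for Theorem A in an arbitrary triangulated category.

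Section 2 contains the whole proof of Theorem A. In Section 3 we show that its hypothesis is necessary, and we use the same method to recover the following applications [W, Theorem B].

\begin{quote}
\noindent{\bf Theorem B} (Wei). Suppose that the Gorenstein global dimension of a ring $R$ is finite.

(1) For every big silting complex $M$ there are triangle equivalences
$\underline{\mc{G}P}\simeq\underline{\mc{G}I}\simeq\underline{\mc{G}_{\mathrm{Add}M}}\simeq\D_{\mathrm{Sg}}(R)$.

(2) If $R$ is left coherent, then for every silting complex $M$ there are triangle equivalences
$\underline{\mc{G}p}\simeq\underline{\mc{G}_{\add M}}\simeq\D_{sg}(R)$.
\end{quote}

All subcategories are full and closed under isomorphisms. The composite $gf$ means $f$ followed by $g$. Statement numbers refer to the arXiv version of a paper when one is listed.

\section{Main results}

Fix a triangulated category $\T$ and write $\Hom$ for $\Hom_\T$. The triangulated subcategory generated by a class $\mc C$ is $\langle\mc C\rangle$. For classes $\mc A$ and $\mc B$, let $\mc A*\mc B$ consist of the objects $T$ admitting a triangle $A\to T\to B\to A[1]$ with $A\in\mc A$ and $B\in\mc B$. This operation is associative by the octahedral axiom [BBD, Lemme 1.3.10]. If $\Hom(\mc B,\mc A[1])=0$, then all these triangles split, and so $\mc A*\mc B\subseteq\mc B*\mc A$.

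We recall the definitions of [W]. Throughout, $\omega\subseteq\T$ is {\it semi-selforthogonal}, that is, $\Hom(\omega,\omega[i])=0$ for $i>0$. Let $\D=\add\omega$ be its closure under finite direct sums and direct summands. The classes
\begin{align*}
\omega^\perp&=\{T\mid \Hom(\omega,T[i])=0\text{ for all }i>0\},\\
{}^\perp\omega&=\{T\mid \Hom(T,\omega[i])=0\text{ for all }i>0\}
\end{align*}
contain $\D$ and are closed under extensions. A {\it resolution} of an object $Y$ is a sequence of triangles
\[
Y_{i+1}\to M_i\to Y_i\to Y_{i+1}[1]\qquad(i\ge0)
\]
with $Y_0=Y$, $M_i\in\D$ and $Y_i\in\omega^\perp$. The objects having a resolution form the {\it co-Auslander class} ${}_\omega\X$. Dually, $X$ lies in the {\it Auslander class} $\X_\omega$ if there are triangles $X_i\to M_i\to X_{i+1}\to X_i[1]$ for $i\ge 0$ with $X_0=X$, $M_i\in\D$ and $X_i\in{}^\perp\omega$. We write
\[
\X=\X_\omega,\qquad \Y={}_\omega\X,\qquad \Gw=\X\cap\Y .
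\]
The definition of $\Y$ says that $\Y\subseteq\D*\Y[1]$ and that, for any class $\mc C$,
\begin{equation}\label{max}
\mc C\subseteq\omega^\perp\ \text{ and }\ \mc C\subseteq\D*\mc C[1]\quad\Longrightarrow\quad\mc C\subseteq\Y.
\end{equation}
Indeed, applying the second inclusion repeatedly produces a resolution.

\begin{Lem}\label{Lext}
$(1)$ The class $\Y$ contains $\D$ and is closed under $[1]$ and extensions. Hence $\langle\Y\rangle=\bigcup_{n\ge0}\Y[-n]$.

$(2)$ The class $\X$ contains $\D$ and is closed under $[-1]$ and extensions. Hence $\langle\X\rangle=\bigcup_{n\ge0}\X[n]$.
\end{Lem}

\begin{proof}
By duality it suffices to prove (1). Since $0\in\D$, we can apply \eqref{max} to $\mc C=\D$ and to $\mc C=\Y\cup\Y[1]$. It also applies to $\mc C=\Y*\Y$, because $\Hom(\D,\Y[2])=0=\Hom(\D,\D[1])$ gives
\[
\Y*\Y\ \subseteq\ \D*\Y[1]*\D*\Y[1]\ \subseteq\ \D*\D*\Y[1]*\Y[1]\ =\ \D*(\Y*\Y)[1].
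\]
The increasing union $\bigcup_{n\ge0}\Y[-n]$ is therefore closed under extensions and $[\pm1]$, so it equals $\langle\Y\rangle$.
\end{proof}

Let $Q:\T\to\T_\omega=\T/\langle\D\rangle$ be the Verdier quotient functor. We use the standard description of morphisms in a Verdier quotient [N, Section 2.1]. Every morphism $QX\to QY$ has the form $Q(f)Q(s)^{-1}$, where $f:W\to Y$ and $S\to W\xrightarrow{s}X\to S[1]$ is a triangle with $S\in\langle\D\rangle$. Moreover, $Q(h)=0$ if and only if $h$ factors through an object of $\langle\D\rangle$.

Let $[\D]$ be the ideal of morphisms factoring through an object of $\D$, and put $\sG=\Gw/[\D]$. Since $Q$ kills $\D$, it induces a functor
\[
F:\sG\longrightarrow\T_\omega .
\]

Given $Y\in\Y$, choose a resolution. Rotating its triangles gives triangles
\begin{equation}\label{tower}
M_i[i]\longrightarrow Y_i[i]\xrightarrow{\ t_i\ }Y_{i+1}[i+1]\longrightarrow M_i[i+1]\qquad(i\ge0).
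\end{equation}
Put $u_n=t_{n-1}\cdots t_0:Y\to Y_n[n]$ for $n\ge1$.

\begin{Lem}\label{Lsyz}
$(1)$ Each $Q(u_n)$ is invertible.

$(2)$ If $S\in\langle\D\rangle$, then $\Hom(S,Y_n[n])=0$ for $n\gg0$.

$(3)$ If $X\in{}^\perp\omega$, then $\Hom(X,u_n)$ is surjective and its kernel lies in $[\D]$.

$(4)$ If $Y\in\X[n]$, then $Y_n\in\Gw$.
\end{Lem}

\begin{proof}
(1) The cone of each $t_i$ lies in $\langle\D\rangle$.

(2) For $S\in\D[j]$ the group vanishes when $n>j$, since $Y_n\in\omega^\perp$. Every object of $\langle\D\rangle$ is obtained from such objects by finitely many extensions.

(3) Apply $\Hom(X,-)$ to \eqref{tower}. The map $\Hom(X,t_i)$ is surjective for $i\ge0$ and injective for $i\ge1$. The kernel of $\Hom(X,t_0)$ consists of morphisms factoring through $M_0$.

(4) By Lemma \ref{Lext}, the class $\X[n]$ is closed under extensions and contains $M_i[i+1]$ for $i<n$. By \eqref{tower} it contains, in turn, $Y_1[1],\dots,Y_n[n]$. Thus $Y_n\in\X$. The tail of the resolution shows that $Y_n\in\Y$.
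\end{proof}

The shift and the triangles of $\sG$ used in [W] are those of [IYo, Section 4], defined as follows. For each $G\in\Gw$ fix a triangle
\[
G\xrightarrow{\,a_G\,}M_G\longrightarrow\Sigma G\xrightarrow{\,c_G\,}G[1]
\]
with $M_G\in\D$ and $\Sigma G\in\X$. Then $\Sigma G\in\D*\Y[1]\subseteq\Y$, so $\Sigma G\in\Gw$. For $Z\in\Gw$ we have $\Hom(Z,\D[1])=0$, so every morphism $Z\to G[1]$ lifts along $c_G$, uniquely modulo $[\D]$. In particular, the rule $c_{G'}\,\Sigma f=f[1]\,c_G$ for $f:G\to G'$ makes $\Sigma$ an endofunctor of $\sG$. A triangle
$G\xrightarrow{f}G'\xrightarrow{g}G''\xrightarrow{h}G[1]$
of $\T$ with $G,G',G''\in\Gw$ gives a {\it standard triangle}
\[
G\xrightarrow{\ f\ }G'\xrightarrow{\ g\ }G''\xrightarrow{\ h'\ }\Sigma G,\qquad c_Gh'=h .
\]
The triangles of $\sG$ are the sequences isomorphic to standard ones.

\begin{Th}\label{T}
The category $\sG$ is triangulated, and $F:\sG\to\T_\omega$ is a fully faithful triangle functor. If $\langle\X\rangle=\T=\langle\Y\rangle$, then $F$ is a triangle equivalence.
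\end{Th}

\begin{proof}
The numbers (1)--(4) refer to Lemma \ref{Lsyz}.

\medskip
{\bf Step 1}. {\it For $X\in{}^\perp\omega$ and $Y\in\Y$, the functor $Q$ induces a bijection
\[
\Hom(X,Y)/[\D](X,Y)\longrightarrow\Hom_{\T_\omega}(QX,QY).
\]
In particular, $F$ is fully faithful.}

Suppose that $h:X\to Y$ satisfies $Q(h)=0$. Then $h$ factors through an object of $\langle\D\rangle$. So $u_nh=0$ for large $n$ by (2), and $h\in[\D]$ by (3).

Now take a fraction $Q(f)Q(s)^{-1}$, with $f:W\to Y$ and a triangle $S\to W\xrightarrow{s}X\to S[1]$, where $S\in\langle\D\rangle$. For large $n$ the morphism $u_nf$ vanishes on $S$ by (2), so $u_nf=gs$ for some $g:X\to Y_n[n]$. By (3) we have $g=u_nh$ for some $h:X\to Y$. Applying $Q$ to $u_nf=u_nhs$ and using (1), we get $Q(f)Q(s)^{-1}=Q(h)$.

\medskip
{\bf Step 2}. {\it $F$ commutes with the shifts and preserves triangles.}

The morphisms $Q(c_G)$ are invertible, and by the definition of $\Sigma$ they form a natural isomorphism $F\Sigma\simeq[1]F$. Under it, $F$ sends the standard triangle $(f,g,h')$ to the triangle $(Qf,Qg,Qh)$.

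\medskip
{\bf Step 3}. {\it If $\langle\X\rangle=\T=\langle\Y\rangle$, then $F$ is dense.}

Let $T\in\T$. By Lemma \ref{Lext} there are $n>m\ge0$ such that $Y=T[m]$ lies in $\Y$ and in $\X[n]$. Then $Y_n\in\Gw$ by (4). By (1) and Step 2,
\[
QT\simeq Q(Y_n)[n-m]\simeq F(\Sigma^{n-m}Y_n).
\]

This finishes the proof if one grants, as in [W], the Iyama--Yoshino theorem that $\sG$ is triangulated. We have not used that fact, and it follows from Steps 1 and 2.

\medskip
{\bf Step 4}. {\it $\sG$ is triangulated.}

Let $G\in\Gw$. Since $\X\subseteq\X[1]$, the term $G_1$ of a resolution of $G$ lies in $\Gw$ by (4), and $FG_1\simeq(FG)[-1]$ by (1). Hence the essential image of $F$ is closed under $[\pm1]$, and $\Sigma$ is an autoequivalence.

Given $f:G\to G'$ in $\Gw$, let $C$ be a cone of $\binom{f}{a_G}:G\to G'\oplus M_G$. The octahedral axiom, applied to this morphism and the projection onto $M_G$, gives $C\in G'*\Sigma G\subseteq\Gw$. So every morphism of $\sG$ is the first morphism of a triangle, and the essential image of $F$ is a triangulated subcategory of $\T_\omega$.

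Two triangles of $\T_\omega$ with the same first morphism are isomorphic. As $F$ is fully faithful, it follows that a sequence $G\to G'\to G''\to\Sigma G$ is a triangle exactly when its image is one. Thus $\sG$ inherits the axioms from the essential image of $F$.
\end{proof}

This proves Theorem A. In [W, Theorem 2.7] the hypothesis is phrased as follows: every object has a finite resolution, by triangles, with terms in $\X$, and a finite coresolution with terms in $\Y$. Such an object lies in $\langle\X\rangle$ and in $\langle\Y\rangle$, so that formulation is covered as well.

\section{Applications}

We first compare Wei's hypothesis with that of Iyama and Yang. This needs closure under direct summands (compare [W, Lemma 2.2]), which played no role above.

\begin{Lem}\label{Lsum}
The class $\Y$ is closed under direct summands, $\langle\Y\rangle$ is thick, and $\Y=\omega^\perp\cap\langle\Y\rangle$. Dually, $\langle\X\rangle$ is thick and $\X={}^\perp\omega\cap\langle\X\rangle$.
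\end{Lem}

\begin{proof}
Let $\mc C\subseteq\omega^\perp$ be the class of summands of objects of $\Y$, and let $A\oplus B\in\Y$. Then $A\in\Y*B[1]\subseteq\D*(\Y*B)[1]$. Also $\Y*B\subseteq\mc C$, since adding the summand $A$ to an object of $\Y*B$ gives an object of $\Y*\Y=\Y$. So $\mc C\subseteq\Y$ by \eqref{max}, and $\langle\Y\rangle$ is thick by Lemma \ref{Lext}.

Suppose that $T\in\omega^\perp$ and $T[1]\in\Y$. In a triangle $Y'\to M\to T[1]\to Y'[1]$ with $M\in\D$ and $Y'\in\Y$, the middle morphism is zero. So $T$ is a summand of $Y'$, and $T\in\Y$. By induction, $\omega^\perp\cap\Y[-n]\subseteq\Y$ for all $n\ge 0$.
\end{proof}

In particular, Theorem A is unchanged if generation is understood in the sense of thick subcategories, as it is in [DLW]. Condition (c) below is the hypothesis of [IYa1, Theorem 3.1], and the argument for (c)$\Rightarrow$(b) is that of [W, Corollary 2.8].

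\begin{Cor}\label{Ceq}
The following conditions are equivalent.

{\rm(a)} The functor $F$ is an equivalence.

{\rm(b)} $\langle\X\rangle=\T=\langle\Y\rangle$.

{\rm(c)} {\rm(P1)} Objects of $\omega^\perp$ have right $\D$-approximations and objects of ${}^\perp\omega$ have left $\D$-approximations; and {\rm(P2)} each $T\in\T$ satisfies $\Hom(\omega,T[i])=0=\Hom(T,\omega[i])$ for $i\gg0$.
\end{Cor}

\begin{proof}
Theorem \ref{T} gives (b)$\Rightarrow$(a). The functor $\T\to\T/\langle\Y\rangle$ factors through $Q$ and kills $\Gw$, so it is zero if (a) holds. As $\langle\Y\rangle$ is thick, we then have $\T=\langle\Y\rangle$, and dually $\T=\langle\X\rangle$.

In a triangle $T'\to M\to T\to T'[1]$ with $M\in\D$ and $T\in\omega^\perp$, we have $T'\in\omega^\perp$ exactly when every morphism from $\D$ to $T$ factors through $M\to T$, that is, when $M\to T$ is a right $\D$-approximation. By \eqref{max} and its dual, (P1) therefore says that $\Y=\omega^\perp$ and $\X={}^\perp\omega$. Condition (P2) says that every object has a shift in $\omega^\perp$ and a shift in ${}^\perp\omega$. Now (b)$\Leftrightarrow$(c) follows from Lemmas \ref{Lext} and \ref{Lsum}.
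\end{proof}

The next lemma takes the place of [W, Lemma 3.5].

\begin{Lem}\label{Lcomp}
Let $\nu\subseteq\omega^\perp$ be semi-selforthogonal with $\langle\add\nu\rangle=\langle\add\omega\rangle$. Then $\X_\omega\subseteq\X_\nu$ and ${}_\nu\X\subseteq{}_\omega\X$.
\end{Lem}

\begin{proof}
Lemma \ref{Lsum} gives $\nu\subseteq{}_\omega\X$ and $\D\subseteq\X_\nu$. For $i>0$, a morphism from an object of ${}^\perp\omega$ to an object of $\nu[i]$ is killed by $Q$. It factors through $\D$ by Step 1, and hence is zero. So the class $\mc C=\X_\omega*\X_\nu$ lies in ${}^\perp\nu$. Moreover,
\[
\mc C\ \subseteq\ \X_\omega[-1]*\D*\X_\nu\ \subseteq\ \X_\omega[-1]*\X_\nu\ \subseteq\ \mc C[-1]*\add\nu .
\]
The dual of \eqref{max} yields $\X_\omega\subseteq\mc C\subseteq\X_\nu$. The second inclusion is the first one in the opposite category, with $\omega$ and $\nu$ interchanged.
\end{proof}

Let $R$ be a ring. Write $\mathrm{Proj}$, $\mathrm{Inj}$ and $\mc P$ for the projective, injective and finitely generated projective left modules, and $\mathrm{mod}R$ for the finitely presented ones. Put $\D_{\mathrm{Sg}}(R)=\D^b(\mathrm{Mod}R)/\langle\mathrm{Proj}\rangle$ and, for left coherent $R$, $\D_{sg}(R)=\D^b(\mathrm{mod}R)/\langle\mc P\rangle$. A complex $M$ is {\it big silting} if the class $\mathrm{Add}M$ of summands of coproducts of copies of $M$ is semi-selforthogonal and $\langle\mathrm{Add}M\rangle=\langle\mathrm{Proj}\rangle$. It is {\it silting} if the same holds with $\add M$ and $\mc P$.

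The class $\mc GP$ of Gorenstein projective modules consists of the cycles of exact complexes over $\mathrm{Proj}$ which remain exact under $\Hom_R(-,P)$ for all projective $P$. Using complexes over $\mc P$ gives $\mc Gp$, and the dual definition gives $\mc GI$. These are Frobenius categories, and the triangles of their stable categories come from short exact sequences [H, Chapter I].

We quote two facts about them. If $R$ has Gorenstein global dimension $d<\infty$, then all $d$-th syzygies lie in $\mc GP$ and all $d$-th cosyzygies lie in $\mc GI$; see [BM, Theorem 1.1] and [Ho, Theorems 2.20 and 2.22]. If $R$ is left coherent, then $\mc GP\cap\mathrm{mod}R=\mc Gp$ [C, Lemma 3.4].

\begin{proof}[Proof of Theorem B]
By the first fact, $\mathrm{Ext}^{i}_R(-,\mathrm{Proj})=0=\mathrm{Ext}^{i}_R(\mathrm{Inj},-)$ for $i>d$. Hence $\langle\mathrm{Proj}\rangle=\langle\mathrm{Inj}\rangle$. Let $(\T,\omega,\mc F)$ be one of
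\[
(\D^b(\mathrm{Mod}R),\mathrm{Proj},\mc GP),\quad(\D^b(\mathrm{Mod}R),\mathrm{Inj},\mc GI),\quad(\D^b(\mathrm{mod}R),\mc P,\mc Gp),
\]
with $R$ left coherent in the last case. The defining exact complexes show that $\mc F\subseteq\Gw$, and the two facts show that $\langle\mc F\rangle=\T$. Short exact sequences in $\mc F$ give standard triangles of $\sG$. By Theorem \ref{T}, $F$ therefore restricts to a fully faithful triangle functor $\underline{\mc F}\to\T_\omega$. Its essential image is a triangulated subcategory containing the generating class $Q(\mc F)$, so it is an equivalence.

Now put $\nu=\mathrm{Add}M$ in the first case and $\nu=\add M$ in the third, so that $\T_\nu=\T_\omega$. Choose $n\ge 0$ such that $M$ is isomorphic to a complex of projectives in degrees $-n,\dots,n$. Then $\Hom(\omega,\nu[i])=0=\Hom(\nu,\omega[i])$ for $i>n$. Lemma \ref{Lcomp}, applied to the pairs $(\omega[-n],\nu)$ and $(\nu,\omega[n])$, gives $\mc F[-n]\subseteq\X_\nu$ and $\mc F[n]\subseteq{}_\nu\X$. Both classes thus generate $\T$, and Theorem \ref{T} gives $\underline{\mc G_\nu}\simeq\T_\omega$.
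\end{proof}

\bigskip
\noindent{\bf References}
{\small
\begin{itemize}
\item[{[AI]}] T. Aihara and O. Iyama, Silting mutation in triangulated categories, J. Lond. Math. Soc. 85 (2012), 633--668.
\item[{[AR]}] M. Auslander and I. Reiten, Applications of contravariantly finite subcategories, Adv. Math. 86 (1991), 111--152.
\item[{[BBD]}] A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, Ast\'erisque 100 (1982).
\item[{[BM]}] D. Bennis and N. Mahdou, Global Gorenstein dimensions, Proc. Amer. Math. Soc. 138 (2010), 461--465.
\item[{[Bu]}] R.-O. Buchweitz, Maximal Cohen--Macaulay modules and Tate cohomology over Gorenstein rings, manuscript (1987).
\item[{[C]}] X.-W. Chen, Relative singularity categories and Gorenstein-projective modules, Math. Nachr. 284 (2011), 199--212; arXiv:0709.1762.
\item[{[CZ]}] X.-W. Chen and P. Zhang, Quotient triangulated categories, Manuscripta Math. 123 (2007), 167--183.
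\item[{[DLW]}] Z. Di, Z. Liu and J. Wei, On triangle equivalences of stable categories, Proc. Roy. Soc. Edinburgh Sect. A 150 (2020); arXiv:1808.00339.
\item[{[H]}] D. Happel, Triangulated Categories in the Representation Theory of Finite Dimensional Algebras, London Math. Soc. Lecture Note Ser. 119 (1988).
\item[{[Ho]}] H. Holm, Gorenstein homological dimensions, J. Pure Appl. Algebra 189 (2004), 167--193.
\item[{[IYa1]}] O. Iyama and D. Yang, Silting reduction and Calabi--Yau reduction of triangulated categories, Trans. Amer. Math. Soc. 370 (2018), 7861--7898; arXiv:1408.2678.
\item[{[IYa2]}] O. Iyama and D. Yang, Quotients of triangulated categories and equivalences of Buchweitz, Orlov and Amiot--Guo--Keller, Amer. J. Math. 142 (2020), 1641--1659; arXiv:1702.04475.
\item[{[IYo]}] O. Iyama and Y. Yoshino, Mutation in triangulated categories and rigid Cohen--Macaulay modules, Invent. Math. 172 (2008), 117--168.
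\item[{[KV]}] B. Keller and D. Vossieck, Sous les cat\'egories d\'eriv\'ees, C. R. Acad. Sci. Paris S\'er. I Math. 305 (1987), 225--228.
\item[{[L]}] Z.-W. Li, The realization of Verdier quotients as triangulated subfactors, arXiv:1612.08340.
\item[{[N]}] A. Neeman, Triangulated Categories, Ann. of Math. Stud. 148, Princeton University Press (2001).
\item[{[O]}] D. Orlov, Triangulated categories of singularities and D-branes in Landau--Ginzburg models, Proc. Steklov Inst. Math. 246 (2004), 227--248.
\item[{[W]}] J. Wei, Relative singularity categories, Gorenstein objects and silting theory, J. Pure Appl. Algebra 222 (2018); arXiv:1504.06738.
\end{itemize}
}

\end{document}
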